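\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathscr{F}}
\newcommand{\Ha}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{Equal double bubbles for anisotropic surface tensions: exact minimizers via slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the anisotropic double bubble problem with equal volumes for two classes of norms. The first consists of norms with an axis of revolution, in high dimensions, and contains $(|\nu'|^q+|\nu_n|^q)^{1/q}$ for every $1<q<2$. The second is defined in every dimension $n\geq 3$, and contains the $\ell_q$ norms with $q$ near $1$ as well as analytic, uniformly elliptic norms. In both cases every minimizer consists of two Wulff shapes, cut at half height and joined along a flat face.
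\end{abstract}

\section{Introduction}

This paper is concerned with the cheapest way to enclose and separate two equal volumes when the cost of a surface depends on its orientation. Specifically, given $n\geq 3$ and a norm $f$ on $\R^n$, we minimize
\begin{align*}
\En(A,B):=\int_{\partial^*A\cup\partial^*B}f(\nu)\,d\Ha^{n-1}
\end{align*}
over pairs of disjoint sets of finite perimeter with $|A|=|B|=v$. Here $\partial^*$ is the reduced boundary and $\nu$ is a unit normal, so that the wall between $A$ and $B$ is paid for once. We regard $f$ as the support function of its {\it Wulff shape}
\begin{align*}
K:=\{x\in\R^n:x\cdot\nu\leq f(\nu)\ \textrm{for all }\nu\},
\end{align*}
which solves the corresponding problem for a single volume \cite{Taylor,FM}. The minimization of $\En$ is known as the anisotropic {\it double bubble}, or {\it double crystal}, problem.

The {\it isotropic} problem, with $f(\nu)=|\nu|$, is completely understood. It was solved in the plane by Foisy, Alfaro, Brock, Hodges and Zimba \cite{Foisy}, for equal volumes in $\R^3$ by Hass, Hutchings and Schlafly (see \cite{HS}), for all volumes in $\R^3$ by Hutchings, Morgan, Ritor\'e and Ros \cite{HMRR}, and in all dimensions by Reichardt \cite{Reichardt}. Lawlor \cite{Lawlor} allowed the three interfaces to carry different weights. For clusters with more chambers, see \cite{MN,Wang}.

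The proofs in dimension $n\geq3$ rely on reflections in arbitrary hyperplanes, which are lost in the {\it anisotropic} case, and most of what is known there concerns the plane. Morgan, French and Greenleaf \cite{MFG} proved existence and regularity of planar minimizers and found them for the $\ell_1$ norm. Their solution was extended and reproved in \cite{WBT,DOP1,FGS1}, and the hexagonal norm was treated in \cite{DOP2}. The closest earlier work is that of Friedrich, G\'orny and Stefanelli \cite{FGS2}, who solved the problem for the $\ell_1$ norm in $\R^3$ with volume ratio in $[1/2,2]$. To our knowledge, for $n\geq 3$ no minimizer has been identified for any smooth or strictly convex norm other than a Euclidean one.

Our aim is to do so for equal volumes. The natural candidate is the {\it double cap}: a Wulff shape truncated at half height, together with its mirror image. This is the shape given by the Winterbottom construction \cite{Winterbottom} and its version for twinned particles \cite{Marks}. Since its energy depends on its axis, a proof of minimality must select the axis as well. Our results are as follows:
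\begin{itemize}
\item For a class of Wulff shapes of revolution, the axial double cap is the unique minimizer in all sufficiently high dimensions.
\item This class contains $\{|x'|^p+|x_n|^p\leq1\}$ for every $p>2$, while for every $p<2$ the conclusion is false.
\item In every dimension $n\geq3$, the minimizers are double caps for an explicit class of Wulff shapes near the cube, including the $\ell_p$ balls with $p\geq10^4n^2\log n$.
\end{itemize}
We do not treat unequal volumes, and for the $\ell_p$ balls with smaller $p>2$ the problem remains open.

The method is a calibration built from the competitor. We slice by horizontal hyperplanes and assign to each slice two heights in the Wulff shape, one for each chamber. The wall can be calibrated only if these heights stay close to each other. We arrange this by letting each height be driven partly by the volume of the {\it other} chamber, and the key step is to tune this coupling so that it also pays for the slices which meet both chambers. No existence or regularity theory for minimizers of $\En$ is needed.

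For a single set, matching slices by volume is the first step of the Knothe--Gromov proof of the isoperimetric inequality \cite[Appendix I]{MS}, and the Wulff inequality is applied slice by slice in \cite{Baer}. The use of one vector field per chamber, with a bound on differences, comes from the paired calibrations of Lawlor and Morgan \cite{LM}. Slicing was applied to the Euclidean planar double bubble in \cite{DLSW}, and the proof in \cite{FGS2} slices in a well chosen coordinate direction and invokes the planar solution.

\subsection*{Outline of the paper}
Section \ref{sec_prelim} fixes notation and records the results we quote, and Section \ref{sec_statements} states the theorems. The basic slicing inequality is proved in Section \ref{sec_slicing}. It is applied to Wulff shapes of revolution in Section \ref{sec_rev} and to nearly cubic Wulff shapes in Section \ref{sec_cube}; these two sections are independent. An estimate on the sphere is deferred to the appendix.

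\section{Preliminaries and Notation}
\label{sec_prelim}

We set $m=n-1$ and write $x=(x',x_n)\in\R^m\times\R$. Lebesgue measure in any dimension is denoted by $|\cdot|$, the unit ball of $\R^m$ has volume $\omega_m$, and sets which differ by a null set are identified. For a compact convex set $L$ with support function $h_L$, let $P_L(E)=\int_{\partial^*E}h_L(\nu_E)$. Integrals over boundaries are taken with respect to Hausdorff measure.

\begin{lem}[Wulff inequality, \cite{Taylor,FM}]
\label{lem_wulff}
Let $d\geq2$ and let $L\subset\R^d$ be a convex body with $0$ in its interior. If $E$ has finite perimeter and $0<|E|<\infty$, then $P_L(E)\geq d|L|^{1/d}|E|^{1-1/d}$, with equality exactly when $E$ is a translate of a dilate of $L$.
\end{lem}

A {\it cluster} is a pair $(A,B)$ of disjoint sets of finite volume and perimeter. Its interfaces are
\begin{align*}
\Sigma_A=\partial^*A\setminus\partial^*B,\qquad \Sigma_B=\partial^*B\setminus\partial^*A,\qquad \Sigma_I=\partial^*A\cap\partial^*B,
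\end{align*}
with normal $\nu$ equal to $\nu_A$, $\nu_B$ and $\nu_A=-\nu_B$ respectively. Up to a null set, $\partial^*(A\cup B)=\Sigma_A\cup\Sigma_B$. We write $\En_K$ for the energy when the Wulff shape needs to be displayed. With $A_t=\{x':(x',t)\in A\}$, we put
\begin{align*}
a(t)=|A_t|,\quad b(t)=|B_t|,\quad V_A(t)=\int_{-\infty}^ta,\quad V_B(t)=\int_{-\infty}^tb.
\end{align*}
The next lemma collects Vol'pert's theorem, the coarea formula and the Gauss--Green formula; see \cite{AFP} and \cite[Section 18.3]{Maggi}.

\begin{lem}
\label{lem_coarea}
Let $(A,B)$ be a cluster in $\R^n$, $n\geq2$. For a.e. $t$, the pair $(A_t,B_t)$ is a cluster in $\R^m$, with interfaces $\Sigma_A(t),\Sigma_B(t),\Sigma_I(t)$ and normal $\nu_t$. Moreover:
\begin{enumerate}
\item[(i)] If $g(t,\xi)\geq0$ is Borel and positively $1$-homogeneous in $\xi\in\R^m$, then $\int_{\Sigma}g(x_n,\nu')=\int_\R\int_{\Sigma(t)}g(t,\nu_t)\,dt$ for each interface $\Sigma$.
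\item[(ii)] We have $a\in BV(\R)$ and $\int_{\partial^*A}z(x_n)\,\nu_A\cdot e_n=\int_\R z'a\,dt$ whenever $z$ is absolutely continuous with $z'\in L^1(\R)$. The same holds for $B$.
\end{enumerate}
\end{lem}

In Section \ref{sec_rev} we also use the weighted Euclidean theorem. Given weights $w=(w_A,w_B,w_I)$, define for clusters in $\R^m$
\begin{align*}
\mathscr{E}_w=w_A\Ha^{m-1}(\Sigma_A)+w_B\Ha^{m-1}(\Sigma_B)+w_I\Ha^{m-1}(\Sigma_I).
\end{align*}

\begin{thm}[Lawlor \cite{Lawlor}]
\label{thm_lawlor}
Let $m\geq3$ and let $w$ satisfy the strict triangle inequalities. Suppose that the interfaces of a cluster are three spherical caps (one may be flat) with a common boundary sphere, along which their conormals, multiplied by the weights, sum to zero. Then this cluster minimizes $\mathscr{E}_w$ among clusters with the same volumes.
\end{thm}

The theorem is stated in \cite{Lawlor} for piecewise smooth competitors. It extends to all clusters by polyhedral approximation \cite{BCG}, since the least energy depends continuously on the volumes.

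\section{Statement of main results}
\label{sec_statements}

We first describe the candidate minimizers.

\begin{defin}[Double caps]
A unit vector $e$ is a {\it mirror direction} if $K$ is symmetric with respect to $e^\perp$. In this case we set $W_e=K\cap\{x\cdot e\leq f(e)/2\}$. The {\it double cap} with axis $e$ and volumes $v$ is the cluster
\begin{align*}
A=\Big(\frac{v}{|W_e|}\Big)^{1/n}\Big(W_e-\frac{f(e)}{2}e\Big),\qquad B=-A.
\end{align*}
We use the same name for its translates, and for the clusters obtained by exchanging $A$ and $B$.
\end{defin}

The energy of this cluster is $2n|W_e|^{1/n}v^{1-1/n}$ (Lemma \ref{lem_separated}). Thus the best axis is the one for which the discarded piece $K\setminus W_e$ is largest.

\begin{defin}[Admissible profiles]
\label{def_adm}
Let $\alpha:[-1,1]\to[0,\infty)$ be even, continuous, concave, and strictly decreasing on $[0,1]$. We call $\alpha$ {\it admissible} if
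\begin{enumerate}
\item[(i)] $\alpha(u/2)^2-\frac14\alpha(u)^2<\alpha(1/2)^2$ for $0\leq u<1$, and
\item[(ii)] $\alpha(u)^2/(1-u)\to\infty$ as $u\uparrow1$.
\end{enumerate}
\end{defin}

For $K=\{|x'|\leq\alpha(x_n)\}$, the left side of (i) is the squared radius, in the directions orthogonal to $e_1$ and $e_n$, of the overlap of $K$ with its translate by the boundary point $\alpha(u)e_1+ue_n$. So (i) asks that the axial overlap be the widest, while (ii) asks that the curvature of $\partial K$ vanish at the poles.

\begin{exa}
Let $\alpha(t)=(1-|t|^p)^{1/p}$ with $2<p<\infty$, so that $f(\nu)=(|\nu'|^q+|\nu_n|^q)^{1/q}$ with $1/p+1/q=1$. Condition (ii) holds because $\alpha(u)^2\geq(1-u)^{2/p}$. The function $\psi(t)=-(\alpha^2)'(t)/t=2t^{p-2}(1-t^p)^{2/p-1}$ is strictly increasing on $(0,1)$. The left side of (i) therefore has derivative $\frac u4(\psi(u)-\psi(u/2))>0$, and it equals $\alpha(1/2)^2$ at $u=1$. Hence $\alpha$ is admissible.
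\end{exa}

\begin{thm}[Wulff shapes of revolution]
\label{thm_rev}
For every admissible $\alpha$ there is $n_0$ with the following property. If $n\geq n_0$ and $K=\{x\in\R^n:|x_n|\leq1,\ |x'|\leq\alpha(x_n)\}$, then every cluster with $|A|=|B|=v>0$ satisfies
\begin{align*}
\En(A,B)\geq2n|W_{e_n}|^{1/n}v^{1-1/n},
\end{align*}
with equality if and only if $(A,B)$ is a double cap with axis $e_n$.
\end{thm}

In the proof, each slice is a competitor for a weighted Euclidean double bubble problem. Combining Theorem \ref{thm_lawlor} with the isoperimetric inequality on the sphere, we show that the two chambers of a slice gain exponentially little by touching. Condition (i) guarantees that this gain is smaller than what the coupling can afford.

\begin{rem}
The threshold $p=2$ is sharp. Suppose that $\alpha(1/2)^2<\frac34\alpha(0)^2$, as is the case for $(1-|t|^p)^{1/p}$ with $1\leq p<2$. Then there are $\epsilon>0$ and $r>\alpha(1/2)$, independent of $n$, such that $K\setminus W_{e_1}$ contains the product of a square of side $\epsilon$ with a ball of radius $r$ in $\R^{m-1}$. On the other hand $|K\setminus W_{e_n}|\leq\omega_m\alpha(1/2)^m$. For large $n$, the double cap with axis $e_1$ thus has less energy than the one with axis $e_n$.
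\end{rem}

Our second result holds in every dimension $n\geq3$. Let $Q=[-1,1]^n$.

\begin{defin}[Nearly cubic bodies]
\label{def_cubic}
A convex body $K\subset\R^n$ is {\it nearly cubic} if it is symmetric with respect to every coordinate hyperplane and
\begin{enumerate}
\item[(i)] $(1-\varepsilon)Q\subset K\subset Q$, where $\varepsilon=(100n)^{-2}$, and
\item[(ii)] for $0\leq r\leq0.98$, $K$ contains every point having one coordinate equal to $1-(r/200)^2$ and all others equal to $r$.
\end{enumerate}
\end{defin}

\begin{exa}
The $\ell_p$ ball is nearly cubic for $p\geq10^4n^2\log n$, since then $n^{-1/p}\geq1-\varepsilon$ and $mr^p\leq(r/200)^2$ for $r\leq0.98$. In the same way, $\{\sum_i((1-s)x_i^p+sx_i^2)\leq1\}$ is nearly cubic if $p$ is a large even integer and $s>0$ is small. The latter body has an analytic boundary of positive curvature, so its surface tension is analytic and uniformly elliptic.
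\end{exa}

\begin{thm}[Nearly cubic Wulff shapes]
\label{thm_cube}
Let $n\geq3$ and let $K$ be nearly cubic. Then every cluster with $|A|=|B|=v>0$ satisfies
\begin{align*}
\En(A,B)\geq2n\min_{1\leq i\leq n}|W_{e_i}|^{1/n}v^{1-1/n},
\end{align*}
with equality if and only if $(A,B)$ is a double cap whose axis $e_i$ attains the minimum.
\end{thm}

Here several axes may tie, and the slicing direction is chosen according to the competitor. An inequality for the cube shows that a cluster of low energy is almost separated by a hyperplane orthogonal to some $e_i$. We then construct an exact calibration for almost separated clusters. The constants have not been optimized.

\section{The slicing inequality.}
\label{sec_slicing}

From now on, $e_n$ is a mirror direction, $f(e_n)=1$, and $W=W_{e_n}$. The sections $K_z$, $|z|\leq1$, are centrally symmetric, satisfy $K_{-z}=K_z$, and shrink as $|z|$ grows. We write
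\begin{align*}
h_z=h_{K_z},\qquad\sigma(z)=|K_z|,\qquad F(z)=\int_{-1}^z\sigma,
\end{align*}
so that $|W|=F(1/2)$. Since $\sigma$ is continuous and positive on $(-1,1)$, the inverse of $F$ is absolutely continuous, and so is its composition with any monotone Lipschitz function.

\begin{lem}
\label{lem_slicing}
Let $n\geq2$, and let $z_A,z_B:\R\to[-1,1]$ be nondecreasing and absolutely continuous. Suppose that $u=z_A-z_B$ satisfies $|u|\leq1$. Given a cluster $(A,B)$, set
\begin{align*}
D(t)=\int_{\Sigma_A(t)}h_{z_A(t)}(\nu_t)+\int_{\Sigma_B(t)}h_{z_B(t)}(\nu_t)+\int_{\Sigma_I(t)}h_{u(t)}(\nu_t).
\end{align*}
Then
\begin{align}
\label{eq_slicing}
\En(A,B)\geq\int_\R\big(D+z_A'a+z_B'b\big)\,dt+\int_{\Sigma_I}\big(f(\nu)-u\nu_n-h_u(\nu')\big),
\end{align}
where $u=u(x_n)$ in the last integral, whose integrand is nonnegative.
\end{lem}

\begin{proof}
Since $K_z\times\{z\}\subset K$, we have $f(\nu)\geq z\nu_n+h_z(\nu')$ for $|z|\leq1$. We use this with $z=z_A(x_n)$ on $\Sigma_A$ and $z=z_B(x_n)$ on $\Sigma_B$. On $\Sigma_I$ we use it with $z=u(x_n)$ and keep the difference of the two sides. By Lemma \ref{lem_coarea}(i), the terms $h_z(\nu')$ add up to $\int D\,dt$. As $\nu_B=-\nu_A$ on $\Sigma_I$, the terms $z\nu_n$ add up to $\int_{\partial^*A}z_A\,\nu_A\cdot e_n+\int_{\partial^*B}z_B\,\nu_B\cdot e_n$, and Lemma \ref{lem_coarea}(ii) completes the proof.
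\end{proof}

By scaling we may take $v=|W|$, in which case the desired bound reads $\En\geq n(|A|+|B|)$. We will therefore look for heights satisfying
\begin{align}
\label{eq_goal}
D+z_A'a+z_B'b\geq n(a+b)\qquad\textrm{for a.e. }t.
\end{align}
The equality cases will be reduced to the following lemma.

\begin{lem}
\label{lem_separated}
If $A\subset\{x_n<0\}$, $B\subset\{x_n>0\}$ and $|A|=|B|=v>0$, then $\En(A,B)\geq2n|W|^{1/n}v^{1-1/n}$. Equality holds exactly for double caps with axis $e_n$.
\end{lem}

\begin{proof}
Let $A^0$ and $B^0$ be the parts of $\partial^*A$ and $\partial^*B$ in $\{x_n=0\}$, and put $J(A)=\int_{\partial^*A\setminus A^0}f(\nu)+\frac12\Ha^m(A^0)$, with $J(B)$ defined in the same way. Then
\begin{align*}
\En(A,B)=J(A)+J(B)+\tfrac12\Ha^m(A^0\Delta B^0).
\end{align*}
Since $h_W\leq f$ and $h_W(e_n)=\frac12$, we have $J(A)\geq P_W(A)$, and likewise $J(B)\geq P_{-W}(B)$. Lemma \ref{lem_wulff} gives the inequality. In case of equality, $A$ and $B$ are translated dilates of $W$ and $-W$. Their flat faces lie in $\{x_n=0\}$ because $h_W(e_n)<f(e_n)$, and these faces coincide. Conversely, a double cap gives equality, since $f(\nu)=x\cdot\nu=h_W(\nu)$ a.e. on $\partial W\cap\{x_n<\frac12\}$.
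\end{proof}

\section{Wulff shapes of revolution.}
\label{sec_rev}

This section contains the proof of Theorem \ref{thm_rev}. We first bound the energy of a single slice from below, then define the heights, and finally check that the two fit together in high dimensions.

\subsection{A lower bound for weighted Euclidean clusters}

For weights $w_A,w_B>0$ and $w_I\geq0$, define
\begin{align}
\label{eq_chi}
\chi=\min\Big\{1,\frac{w_I^2-(w_A-w_B)^2}{4w_Aw_B}\Big\}.
\end{align}

\begin{proposition}
\label{prop_slice}
Let $m\geq3$ and $\rho_A,\rho_B>0$, and suppose that
\begin{align}
\label{eq_cond}
\chi>0\qquad\textrm{and}\qquad\rho_A\rho_B>\min\big\{(1-\chi)^m,\,e^{-\sqrt{m\chi}}\big\}.
\end{align}
Put $\sigma_A=\omega_mw_A^m$ and $\sigma_B=\omega_mw_B^m$. Then every cluster in $\R^m$ with volumes $a,b>0$ satisfies
\begin{align}
\label{eq_slice}
\mathscr{E}_w>ma\Big(\frac{\sigma_A}{a+\rho_Bb}\Big)^{1/m}+mb\Big(\frac{\sigma_B}{b+\rho_Aa}\Big)^{1/m}.
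\end{align}
\end{proposition}

\begin{proof}
Decreasing $w_I$, we may assume that $\chi<1$. Since $\rho_A$ and $\rho_B$ can also be decreased slightly, it is enough to prove \eqref{eq_slice} with $\geq$. Write $\chi=\sin^2(\varphi/2)$ with $0<\varphi<\pi$, so that $w_I^2=w_A^2+w_B^2-2w_Aw_B\cos\varphi$.

\medskip
\underline{Step 1}: (the standard bubbles)
\medskip

For $k>0$ let $d=d(k)=|w_Be^{i\varphi}-kw_A|$, and define on $\R^m$
\begin{align*}
U_A(x)=\frac{|x|^2-w_A^2}{2},\qquad U_B(x)=\frac{|kx+de_1|^2-w_B^2}{2k},\qquad\Psi=U_B-U_A.
\end{align*}
Expanding the squares gives
\begin{align}
2\Psi(x)&=(k-1)|x|^2+2dx_1+(k+1)w_A^2-2w_Aw_B\cos\varphi,\label{eq_Psi}\\
|ky+de_1-x|^2&=w_I^2+k|x-y|^2+2k\Psi(y)-2\Psi(x).\label{eq_two}
\end{align}
Let $A^k=\{U_A<0,\ \Psi>0\}$ and $B^k=\{U_B<0,\ \Psi<0\}$. The spheres $\{U_A=0\}$ and $\{U_B=0\}$ meet transversally, because $kw_A$, $w_B$, $d$ are the sides of a nondegenerate triangle. On the three interfaces, the normal vectors $\nabla U_A$, $\nabla U_B$, $\nabla\Psi$ have lengths $w_A$, $w_B$, $w_I$; for the last one, take $x=y$ in \eqref{eq_two}. These vectors form a triangle along the common boundary, so Theorem \ref{thm_lawlor} applies to $(A^k,B^k)$. By the divergence theorem for $\nabla U_A$ and $\nabla U_B$, its energy is
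\begin{align}
\label{eq_Ek}
E(k)=m\big(|A^k|+k|B^k|\big).
\end{align}

Set $\mathfrak a(k)=|A^k|\leq\sigma_A$ and $\mathfrak b(k)=k^m|B^k|\leq\sigma_B$. The clusters $(A^k,B^k)$ depend smoothly on $k$ and are stationary, with pressures $m-1$ and $(m-1)k$. The first variation formula thus gives $E'=(m-1)(|A^k|'+k|B^k|')$. Comparing with the derivative of \eqref{eq_Ek}, we find
\begin{align}
\label{eq_ab}
\mathfrak a'+k^{1-m}\mathfrak b'=0.
\end{align}
Since $|d'|\leq w_A$, \eqref{eq_Psi} yields $2\partial_k\Psi(x)\geq(w_A-|x|)^2$. Hence $\mathfrak a$ is nondecreasing and tends to $\sigma_A$ as $k\to\infty$. Up to a similarity, exchanging the roles of $A$ and $B$ replaces $k$ by $1/k$, so $\mathfrak b$ is nonincreasing and tends to $\sigma_B$ as $k\to0$. In particular $|A^k|/|B^k|=k^m\mathfrak a/\mathfrak b$ takes every positive value.

\medskip
\underline{Step 2}: (a family of lower bounds)
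\medskip

By \eqref{eq_ab}, the function $j\mapsto\mathfrak a(j)+k^{1-m}\mathfrak b(j)$ has derivative $\mathfrak a'(j)(1-(j/k)^{m-1})$, and so it is largest at $j=k$. The arithmetic-geometric mean inequality now gives
\begin{align*}
&m\,\mathfrak a(j)^{1/m}|A^k|^{1-1/m}+m\,\mathfrak b(j)^{1/m}|B^k|^{1-1/m}\\
&\hspace{0.6in}\leq\mathfrak a(j)+k^{1-m}\mathfrak b(j)+(m-1)\big(|A^k|+k|B^k|\big)\leq E(k).
\end{align*}
Choose $k$ with $|A^k|/|B^k|=a/b$. By Theorem \ref{thm_lawlor} and scaling, the given cluster satisfies
\begin{align}
\label{eq_family}
\mathscr{E}_w\geq m\,\mathfrak a(j)^{1/m}a^{1-1/m}+m\,\mathfrak b(j)^{1/m}b^{1-1/m}\qquad\textrm{for all }j>0.
\end{align}

\medskip
\underline{Step 3}: (choice of the parameter)
\medskip

For any value of $k$, consider
\begin{align*}
X=\{x:U_A(x)<0,\ \Psi(x)\leq0\},\quad Y=\{ky+de_1:U_B(y)<0,\ \Psi(y)\geq0\}.
\end{align*}
These sets fill the fractions $1-\mathfrak a/\sigma_A$ and $1-\mathfrak b/\sigma_B$ of the centered balls of radii $w_A$ and $w_B$. By \eqref{eq_two}, their distance is at least $w_I$. The coordinate projection $\pi:S^{m+1}\to\R^m$ maps the uniform probability on the sphere to the uniform probability on the unit ball. Hence $\pi^{-1}(X/w_A)$ and $\pi^{-1}(Y/w_B)$ fill the same fractions of the sphere. Points $\xi$, $\zeta$ of these two sets satisfy $|w_A\xi-w_B\zeta|\geq w_I$, which means that their angle is at least $\varphi$. Writing $o_A=\sigma_A/\mathfrak a-1$ and $o_B=\sigma_B/\mathfrak b-1$, we conclude from Lemma \ref{lem_sphere} and \eqref{eq_cond} that $o_A(k)o_B(k)\leq\rho_A\rho_B$ for all $k$.

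It follows that the closed sets $\{o_A\leq\rho_Bb/a\}$ and $\{o_B\leq\rho_Aa/b\}$ cover $(0,\infty)$. Both are nonempty by Step 1, so they have a common point $j$. There $\mathfrak a(j)\geq\sigma_Aa/(a+\rho_Bb)$ and $\mathfrak b(j)\geq\sigma_Bb/(b+\rho_Aa)$, and \eqref{eq_family} gives the result.
\end{proof}

\subsection{Construction of the heights}

Fix an admissible $\alpha$, so that $\sigma=\omega_m\alpha^m$. Below, ``large'' always means large in terms of $\alpha$. Put
\begin{align*}
v=|W|,\qquad c=F(-1/2)=|K|-v,\qquad\Lambda=\sigma(1/2)/c.
\end{align*}
There is $\gamma>0$ with $\alpha'\geq\gamma\alpha$ a.e. on $(-1,-1/4)$. Using this, the monotonicity of $\sigma$ on $[-1,0]$, and the bound $\alpha(z)\geq2(1+z)\alpha(1/2)$ on $[-1,-1/2]$, we obtain
\begin{align}
\label{eq_hazard}
\frac{\sigma}{F}\geq\gamma m\ \textrm{ on }(-1,-\tfrac14],\qquad\frac\sigma F\geq1\ \textrm{ on }(-1,0],\qquad\Lambda\leq2(m+1)\leq4m.
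\end{align}
Moreover $F$ is log-concave, being the primitive of a log-concave function, so that
\begin{align}
\label{eq_tangent}
F(z)\leq ce^{\Lambda(z+1/2)}\qquad\textrm{for }|z|\leq1.
\end{align}
In particular $2e^{\gamma m/4}\leq|K|/c\leq2e^{2m}$. For large $m$, the number $\ell_*=\log(1+v/(2c))$ therefore lies in $[1,3m]$. Then $c\leq v/2$, and $\kappa:=2-1/\ell_*$ lies in $[1,2]$.

For $V\in[0,v]$ define
\begin{align*}
\ell(V)=\log\Big(1+\frac{\min\{V,v-V\}}{c}\Big),\quad\rho(V)=\frac{e^{-\ell(V)}}{(1+\kappa\ell(V))^2},\quad G(V)=\int_0^V\rho.
\end{align*}
For $V\leq v/2$ we have $G(V)=c\,g(\ell(V))$, where $g(\ell)=\ell/(1+\kappa\ell)$. The choice of $\kappa$ gives $G(v/2)=c/2$, and hence $G(v-V)=c-G(V)$. We can thus define heights $z_A,z_B$ as functions of $(V_A,V_B)\in[0,v]^2$ by
\begin{align}
\label{eq_heights}
F(z_A)=V_A+G(V_B),\qquad F(z_B)=V_B+G(V_A).
\end{align}
We abbreviate $u=z_A-z_B$, $\ell_i=\ell(V_i)$ and $\rho_i=\rho(V_i)$ for $i\in\{A,B\}$, and $\ell=\ell_A+\ell_B$.

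Exchanging $V_A$ and $V_B$ exchanges the heights, and replacing each $V_i$ by $v-V_i$ changes their signs. In the next two lemmas it therefore suffices to consider
\begin{align}
\label{eq_wlog}
V_B\leq V_A,\qquad V_B\leq v/2.
\end{align}
In this range $u\geq0$, because $\rho\leq1$.

\begin{lem}
\label{lem_gap}
We have $|u|\leq1$, with equality only at $(v,0)$ and $(0,v)$. If $V_B\leq v/2\leq V_A$, then
\begin{align}
\label{eq_gap}
m(1-u)\geq\tfrac1{24}\min\{\ell,\ell^2\}.
\end{align}
\end{lem}

\begin{proof}
If $V_A,V_B\leq v/2$, then both heights lie in $(-1,0]$ or both equal $-1$, so $|u|<1$. If $V_B\leq v/2\leq V_A$, then
\begin{align}
\label{eq_corner}
F(-z_A)=c\big(e^{\ell_A}-g(\ell_B)\big),\qquad F(z_B)=c\big(e^{\ell_B}-g(\ell_A)\big).
\end{align}
Since $1-g(s)\geq1/(1+s)$, the bound \eqref{eq_tangent} gives
\begin{align*}
e^{\Lambda(1-u)}\geq\frac{F(-z_A)F(z_B)}{c^2}\geq\frac{e^\ell}{(1+\ell_A)(1+\ell_B)}\geq\frac{e^\ell}{(1+\ell/2)^2}.
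\end{align*}
As $s-\log(1+s)\geq s^2/(2+2s)$ for $s\geq0$, we obtain $\Lambda(1-u)\geq\ell^2/(4+2\ell)$. This implies \eqref{eq_gap}, and $\ell$ vanishes only at $(v,0)$.
\end{proof}

\begin{lem}
\label{lem_check}
If $m$ is large, then at every point of $(0,v)^2$ the weights $w_A=\alpha(z_A)$, $w_B=\alpha(z_B)$, $w_I=\alpha(u)$ and the numbers $\rho_A,\rho_B$ satisfy \eqref{eq_cond}.
\end{lem}

\begin{proof}
Assume \eqref{eq_wlog}, and note that $\rho\geq1/12$ on $[0,c]$.

Suppose first that $V_A\leq c$, and let $S=V_A+V_B\leq2c$. Then $F(z_A)$ and $F(z_B)$ lie in $[S/12,S]$. For large $m$, \eqref{eq_hazard} shows that both heights are below $-1/4$ and that $u\leq(\log12)/(\gamma m)$. Thus $w_I\to\alpha(0)$ and $w_A-w_B\to0$ uniformly as $m\to\infty$. For large $m$ we get $\chi\geq1/5$ and $\rho_A\rho_B\geq1/144>(4/5)^m$, as required.

From now on let $V_A>c$. By \eqref{eq_heights},
\begin{align*}
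F(z_A)\geq V_A,\quad F(-z_A)\geq v-V_A+\frac c2,\quad F(z_B)\geq V_B+\frac c{12},\quad F(-z_B)\geq\frac v2.
\end{align*}
Hence $F(-|z_i|)\geq ce^{\ell_i}/12$ for $i\in\{A,B\}$. By \eqref{eq_hazard}, this implies $|z_i|\leq5/8$ for large $m$, and also
\begin{align}
\label{eq_Pi}
\Pi:=\prod_i\frac{\rho_i\,\sigma(z_i)}{\sigma(1/2)}\geq\prod_i\frac{(\sigma/F)(-|z_i|)}{48m(1+2\ell_i)^2}.
\end{align}
Next, $w_A+w_B\leq2\alpha(u/2)$ because $\alpha$ is even and concave. Therefore
\begin{align*}
1-\chi\leq R(u)\frac{\alpha(1/2)^2}{w_Aw_B},\qquad\textrm{where}\quad R(u)=\frac{\alpha(u/2)^2-\frac14\alpha(u)^2}{\alpha(1/2)^2}.
\end{align*}
Consequently the inequality $\Pi>R(u)^m$ implies $1\geq\rho_A\rho_B>(1-\chi)^m$, and hence \eqref{eq_cond}.

Let $L$ be a large constant, depending only on $\alpha$, to be fixed in Cases 2 and 3. By Definition \ref{def_adm}(ii), and since $\alpha$ is Lipschitz near $1/2$, there is $\delta\in(0,1/8]$ such that
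\begin{align}
\label{eq_L}
\alpha(u)^2\geq L(1-u),\qquad R(u)\leq e^{-L(1-u)}\qquad\textrm{for }1-\delta\leq u\leq1.
\end{align}

\medskip
\underline{Case 1}: $u\leq1-\delta$.
\medskip

By Definition \ref{def_adm}(i), $R\leq R_0<1$ on $[0,1-\delta]$. By \eqref{eq_hazard} and \eqref{eq_Pi}, $\Pi\geq(48m)^{-2}(1+6m)^{-4}$, which exceeds $R_0^m$ for large $m$.

\medskip
In the remaining cases $u>7/8$, so that $z_A\geq1/4$ and $z_B\leq-1/4$. In particular $V_A>v/2$, and \eqref{eq_gap} and \eqref{eq_corner} are available.

\medskip
\underline{Case 2}: $u>1-\delta$ and $\ell\geq1$.
\medskip

Now $\Pi\geq(\gamma/48)^2(1+2\ell)^{-4}$, while $R(u)^m\leq e^{-L\ell/24}$ by \eqref{eq_gap} and \eqref{eq_L}. If $L$ is large, then $\Pi>R(u)^m$ for all $\ell\geq1$.

\medskip
\underline{Case 3}: $u>1-\delta$ and $0<\ell<1$.
\medskip

By \eqref{eq_corner}, $F(-|z_i|)/c$ lies in $[e^{-\ell},e^\ell]$, so $|z_i|$ differs from $1/2$ by at most $\ell/(\gamma m)$. Since $\alpha$ is Lipschitz on $[1/4,5/8]$, we have $|w_A-w_B|\leq C\ell/m$ with $C$ independent of $L$ and $m$. Together with \eqref{eq_gap} and \eqref{eq_L}, this gives
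\begin{align*}
m\chi\geq\min\Big\{m,\frac{(L/24-C^2)\,\ell^2}{4\alpha(0)^2}\Big\}>25\ell^2
\end{align*}
for large $L$ and $m\geq25$. Hence $\rho_A\rho_B\geq e^{-5\ell}>e^{-\sqrt{m\chi}}$.
\end{proof}

\subsection{Minimality of the axial double cap}

\begin{proof}[Proof of Theorem \ref{thm_rev}]
Scale so that $|A|=|B|=v=|W|$, and insert $V_A(t)$ and $V_B(t)$ in \eqref{eq_heights}. By Lemma \ref{lem_gap}, the resulting functions $z_A(t)$, $z_B(t)$ satisfy the hypotheses of Lemma \ref{lem_slicing}. The quantity $D(t)$ is the energy $\mathscr{E}_w$ of $(A_t,B_t)$ for the weights of Lemma \ref{lem_check}. For a.e. $t$ with $a(t)>0$ we have $0<V_A<v$ and
\begin{align*}
z_A'=\frac{a+\rho_Bb}{\sigma(z_A)},
\end{align*}
and similarly for $B$. Where $a,b>0$, Lemma \ref{lem_check} and Proposition \ref{prop_slice} therefore give
\begin{align*}
D+z_A'a+z_B'b>a\big(m(z_A')^{-1/m}+z_A'\big)+b\big(m(z_B')^{-1/m}+z_B'\big)\geq n(a+b).
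\end{align*}
Where only one of $a,b$ is positive, Lemma \ref{lem_wulff} gives the same bound with $\geq$. This proves \eqref{eq_goal}, and so $\En(A,B)\geq2nv$.

Suppose that equality holds. Then $ab=0$ a.e., so Lemma \ref{lem_coarea}(i) shows that $\nu'=0$ a.e. on $\Sigma_I$. The last integral in \eqref{eq_slicing} also vanishes, which now means that $u\nu_n=1$ a.e. on $\Sigma_I$. Moreover $\Ha^m(\Sigma_I)>0$, since otherwise $\En(A,B)=P_K(A)+P_K(B)>2nv$ by Lemma \ref{lem_wulff}. Hence $|u(t)|=1$ for some $t$. By Lemma \ref{lem_gap}, the hyperplane $\{x_n=t\}$ separates $A$ from $B$, and Lemma \ref{lem_separated} finishes the proof.
\end{proof}

\section{Nearly cubic Wulff shapes.}
\label{sec_cube}

We turn to Theorem \ref{thm_cube}. The first task is to find a coordinate direction along which the two chambers are almost separated, and the second is to calibrate along that direction.

\subsection{An inequality for the cube}

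\begin{lem}
\label{lem_cube}
If $n\geq2$ and $|A|=|B|=1$, then
\begin{align*}
\En_Q(A,B)\geq4n\Big(\frac34\Big)^{1/n}+\Big(1-\max_t|V_A(t)-V_B(t)|\Big)\int_{\Sigma_I}|\nu_n|.
\end{align*}
\end{lem}

\begin{proof}
We show by induction on $n\geq1$ that a cluster with volumes $v_A,v_B\geq0$, not both zero, satisfies
\begin{align}
\label{eq_cube}
\En_Q\geq2nv_A\Big(\frac3{3v_A+v_B}\Big)^{1/n}+2nv_B\Big(\frac3{v_A+3v_B}\Big)^{1/n}.
\end{align}
Let $M=(3v_A+v_B)(v_A+3v_B)$, so that $M\geq16v_Av_B$. For $n=1$ the right side of \eqref{eq_cube} is $2+16v_Av_B/M$. The left side is at least $2$, and at least $3$ if $v_Av_B>0$. For $n\geq2$ we apply Lemma \ref{lem_slicing} with
\begin{align*}
z_A=-1+2\,\frac{3V_A+V_B}{3v_A+v_B},\qquad z_B=-1+2\,\frac{V_A+3V_B}{v_A+3v_B}.
\end{align*}
This is allowed, as $u=16(v_BV_A-v_AV_B)/M$ lies in $[-1,1]$. Every section of $Q$ is the cube of $\R^m$, so $D(t)$ is bounded below by the inductive hypothesis. The resulting terms with the factor $a$ satisfy
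\begin{align*}
2a\bigg[m\Big(\frac3{3a+b}\Big)^{1/m}+\frac{3a+b}{3v_A+v_B}\bigg]\geq2na\Big(\frac3{3v_A+v_B}\Big)^{1/n}
\end{align*}
by the arithmetic-geometric mean inequality, and those with the factor $b$ are treated alike. Integration gives \eqref{eq_cube}. If $v_A=v_B=1$, then $u=V_A-V_B$, and the last integrand in \eqref{eq_slicing} is $|\nu_n|-u\nu_n$. Keeping it yields the lemma.
\end{proof}

\subsection{Almost separated clusters}

The sections of a nearly cubic body need not be homothetic, and no analogue of Theorem \ref{thm_lawlor} is available for them. The following substitute will be enough.

\begin{lem}
\label{lem_cuts}
Let $m\geq2$. Suppose that at a given height $|z_A|<1$, $K_{z_B}\supset(1-\tau)K_{z_A}$ and $K_u\supset rK_{z_A}$, where $0\leq\tau\leq r\leq1$. If $s=a+b>0$ and $\theta=b/s$, then
\begin{align*}
D\geq m\,\sigma(z_A)^{1/m}s^{1-1/m}\Big(1-\tau\theta+\frac rm\theta(1-\theta)\Big).
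\end{align*}
\end{lem}

\begin{proof}
Let $L=K_{z_A}$, $c_1=(r+\tau)/2$, $c_2=(r-\tau)/2$ and $c_3=1-c_1$. Comparing coefficients on each interface, we find
\begin{align*}
D\geq c_1P_L(A_t)+c_2P_L(B_t)+c_3P_L(A_t\cup B_t).
\end{align*}
Now apply Lemma \ref{lem_wulff} to each term, and use $x^{1-1/m}\geq x+x(1-x)/m$ for $x=1-\theta$ and $x=\theta$.
\end{proof}

\begin{proposition}
\label{prop_local}
Let $n\geq3$, let $K$ be nearly cubic, and let $|A|=|B|=v$. If
\begin{align*}
0<|B\cap\{x_n<0\}|=|A\cap\{x_n>0\}|\leq v/200,
\end{align*}
then $\En(A,B)>2n|W|^{1/n}v^{1-1/n}$.
\end{proposition}

\begin{proof}
Scale so that $v=|W|\leq\frac32\cdot2^m$. Then $\eta:=2^{-m}|B\cap\{x_n<0\}|$ lies in $(0,1/100)$. By Definition \ref{def_cubic}(i),
\begin{align}
\label{eq_sigma}
0.999\cdot2^m\leq\sigma(z)\leq2^m\qquad\textrm{for }|z|\leq1-\varepsilon.
\end{align}
Write $s=a+b$ and $\theta=b/s$, with $\theta=0$ where $s=0$. In the first three steps we work on $\{t\leq0\}$.

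\medskip
\underline{Step 1}: (definition of the heights)
\medskip

Let $g=0.4\eta$, and define $z_A$ by $F(z_A)=V_A+(1-g)V_B$. The value $z_0=z_A(0)$ satisfies $F(1/2)-F(z_0)=2^mg\eta$. It thus depends only on $K$ and $\eta$, and
\begin{align}
\label{eq_z0}
0.8\eta^2\leq1-2z_0\leq\eta^2.
\end{align}
Put $j=s/\sigma(z_A)$, with $j=0$ where $s=0$, so that $z_A'=(1-g\theta)j$. Define
\begin{gather*}
\mu(t)=\int_t^0j,\qquad Y(t)=\int_t^0\theta j,\qquad\lambda=\min\{1,20(\mu+\eta)\},\\
z_B(t)=-z_0-\int_t^0\Big(1-\frac34\lambda(1-\theta)+\frac{\lambda\theta}{500}\Big)j.
\end{gather*}
We have $g\leq\lambda/50$ and $z_0-z_A\leq\mu\leq(z_0-z_A)/(1-g)\leq1.51$. By \eqref{eq_sigma}, $Y\leq1.01\eta$ wherever $z_A\geq-1+\varepsilon$. The remaining heights contribute at most $\varepsilon/(1-g)$ to $\int j$, so $Y\leq0.02$ everywhere.

\medskip
\underline{Step 2}: (comparison of the sections)
\medskip

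The function $z_B$ is nondecreasing. Since $\int_t^0(1-\lambda)j\leq1/40$,
\begin{align}
\label{eq_zB}
z_0\leq-z_B\leq\frac12+\frac\mu4+\frac3{160}+Y\leq0.92.
\end{align}
Next, $\frac34\lambda\geq0.4\mu$ and $\lambda/500\leq0.04(\mu+\eta)$, so \eqref{eq_z0} gives
\begin{align*}
1-u&=1-2z_0+\int_t^0\Big(\frac34\lambda(1-\theta)-g\theta-\frac{\lambda\theta}{500}\Big)j\\
&\geq0.8\eta^2+0.2\mu^2-0.44(\mu+\eta)Y.
\end{align*}
Where $z_A\geq-1+\varepsilon$, the last expression is at least $0.35\eta^2-0.45\mu\eta+0.2\mu^2$. Elsewhere $\mu\geq1.4$, and it is at least $0.3$. In both cases
\begin{align*}
1-u\geq(\mu+\eta)^2/100\geq(\lambda/200)^2.
\end{align*}
Also $u\geq z_0-1\geq-0.51$. Thus $|u|\leq1-(\lambda/200)^2$, and Definition \ref{def_cubic}(ii) yields
\begin{align}
\label{eq_r}
K_u\supset[-r,r]^m\supset rK_{z_A},\qquad r:=0.98\lambda.
\end{align}

We claim further that
\begin{align}
\label{eq_tau}
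K_{z_B}\supset(1-\tau)K_{z_A},\qquad\tau:=\frac{\lambda}{1000m}.
\end{align}
This is clear if $|z_B|\leq|z_A|$. Otherwise
\begin{align*}
0<|z_B|-|z_A|\leq u-2z_A\leq1-2z_A\leq\eta^2+2\mu,
\end{align*}
and so $|z_B|-|z_A|\leq\lambda$. By \eqref{eq_zB} we may write $|z_B|=(1-\beta)|z_A|+\beta(1-\varepsilon)$ with $0<\beta\leq\min\{1,15\lambda\}$. Since $K$ is convex and $K_{1-\varepsilon}\supset(1-\varepsilon)K_{z_A}$, we obtain $K_{z_B}\supset(1-\beta\varepsilon)K_{z_A}$. Finally $15\varepsilon\leq1/(1000m)$, which proves \eqref{eq_tau}.

\medskip
\underline{Step 3}: (the pointwise inequality)
\medskip

Consider a height with $s>0$, and let $X=\theta(1-\theta)$. By \eqref{eq_r}, \eqref{eq_tau}, Lemma \ref{lem_cuts} and the definition of the heights,
\begin{align*}
D+z_A'a+z_B'b\geq m\,\sigma(z_A)^{1/m}s^{1-1/m}\,\Gamma+\frac{s^2}{\sigma(z_A)}\,\Xi\geq ns\,(\Gamma^m\Xi)^{1/n},
\end{align*}
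where $\Gamma=1-\tau\theta+rX/m$ and $\Xi=1-(g+\frac34\lambda)X+\lambda\theta^2/500$ are positive. Bernoulli's inequality, the identity $\theta=X+\theta^2$ and the bound $g\leq\lambda/50$ give
\begin{align*}
\Gamma^m\geq1+0.979\lambda X-0.001\lambda\theta^2,\qquad\Xi\geq1-0.77\lambda X+0.002\lambda\theta^2.
\end{align*}
Multiplying, and using $\lambda X\leq1/4$, we arrive at
\begin{align*}
\Gamma^m\Xi\geq1+0.02\lambda X+0.0009\lambda\theta^2.
\end{align*}
Hence \eqref{eq_goal} holds for a.e. $t\leq0$, strictly where $b>0$.

\medskip
\underline{Step 4}: (the upper half)
\medskip

Reflect the cluster in $\{x_n=0\}$ and exchange its chambers. The new cluster satisfies the hypotheses with the same $\eta$, so Steps 1--3 provide heights $\tilde z_A,\tilde z_B$ for it with the same $z_0$. For $t\geq0$ set $z_A(t)=-\tilde z_B(-t)$ and $z_B(t)=-\tilde z_A(-t)$. The two definitions agree at $t=0$, and $|u|\leq1$ on $\R$. Since $K_{-z}=K_z$, \eqref{eq_goal} holds for a.e. $t\geq0$ as well. It is strict on a set of positive measure, because $\eta>0$. Lemma \ref{lem_slicing} now gives $\En(A,B)>2nv$.
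\end{proof}

\subsection{Selection of the axis}

\begin{proof}[Proof of Theorem \ref{thm_cube}]
Let $v=1$ and suppose that $\En_K(A,B)\leq2n\min_i|W_{e_i}|^{1/n}$. In view of Lemma \ref{lem_separated}, it suffices to show that $(A,B)$ is a double cap whose axis attains the minimum.

Put $E_0=4n(3/4)^{1/n}$, and note that $E_0\leq4n-1$. Since $|W_{e_i}|\leq\frac34\cdot2^n$ and $K\supset(1-\varepsilon)Q$,
\begin{align}
\label{eq_deficit}
\En_Q(A,B)\leq\frac{E_0}{1-\varepsilon}\leq E_0+5n\varepsilon.
\end{align}
By Lemma \ref{lem_wulff},
\begin{align*}
\sum_{i=1}^n\int_{\Sigma_I}|\nu_i|=P_Q(A)+P_Q(B)-\En_Q(A,B)\geq4n-E_0-5n\varepsilon\geq\frac12.
\end{align*}
Definition \ref{def_cubic} is invariant under permutations of the coordinates, so we may assume that $\int_{\Sigma_I}|\nu_n|\geq1/(2n)$. Lemma \ref{lem_cube} and \eqref{eq_deficit} then provide $t_1$ with
\begin{align*}
|V_A(t_1)-V_B(t_1)|\geq1-10n^2\varepsilon=1-10^{-3}.
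\end{align*}
Exchanging the chambers if necessary, we have $V_B(t_1)\leq10^{-3}$ and $1-V_A(t_1)\leq10^{-3}$.

Translate so that $V_A(0)+V_B(0)=1$. Then $V_B(0)=1-V_A(0)\leq10^{-3}$, by monotonicity of $V_B$ if $t_1\geq0$ and of $V_A$ if $t_1<0$. If $V_B(0)$ were positive, Proposition \ref{prop_local} would contradict our assumption on the energy. So $\{x_n=0\}$ separates $A$ from $B$. By Lemma \ref{lem_separated}, the direction $e_n$ attains the minimum and $(A,B)$ is a double cap with this axis.
\end{proof}

\appendix

\section{An estimate for separated subsets of the sphere}

We record the consequence of the spherical isoperimetric inequality which was used in Proposition \ref{prop_slice}. That inequality states that, among sets of given measure, caps have the smallest neighborhoods of every radius \cite{MS}.

\begin{lem}
\label{lem_sphere}
Let two Borel subsets of $S^{m+1}$ have normalized measures $x,y<1$ and geodesic distance at least $\varphi\in(0,\pi)$. Then, with $\chi=\sin^2(\varphi/2)$,
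\begin{align*}
\frac{x}{1-x}\cdot\frac{y}{1-y}\leq\min\big\{(1-\chi)^m,\,e^{-\sqrt{m\chi}}\big\}.
\end{align*}
\end{lem}

\begin{proof}
We may assume that $x,y>0$. The cap above latitude $s$ has measure $T(s)=\int_s^{\pi/2}\cos^m\big/\int_{-\pi/2}^{\pi/2}\cos^m$. Choose $t$ with $T(t)=x$. The isoperimetric inequality gives $t-\varphi>-\pi/2$ and $y\leq1-T(t-\varphi)$. With $H=\log(T/(1-T))$, the logarithm of the product to be estimated is therefore at most $H(t)-H(t-\varphi)$.

Since $(\log\cos)''\leq-1$,
\begin{align*}
\int_{|s|}^{\pi/2}\cos^m\leq\cos^ms\int_0^\infty e^{-mr\tan|s|-mr^2/2}\,dr.
\end{align*}
As $T(s)(1-T(s))\leq T(|s|)$, it follows that $-H'(s)\geq\max\{m\tan|s|,\sqrt m/2\}$. The integral of $\tan|s|$ over an interval of length $\varphi$ is smallest when the interval is centered at $0$. Hence
\begin{align*}
H(t-\varphi)-H(t)\geq\max\big\{-2m\log\cos(\varphi/2),\ \sqrt m\,\varphi/2\big\},
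\end{align*}
and the lemma follows from $\cos^2(\varphi/2)=1-\chi$ and $\varphi/2\geq\sqrt\chi$.
\end{proof}

\end{document}
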